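\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}
\title{Guaranteeing extrapolated dynamics with parameterization networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parameterization networks trained on regular time series of the logistic map have been observed to extrapolate to chaos. A proof of this effect is given, valid for infinite time and at every scale of the bifurcation diagram. Any hyperbolic tangent network with controlled weights and sufficiently small training error is topologically conjugate to a logistic map at each parameter value from the fixed-point regime up to its boundary crisis. The training window is arbitrary and may contain only orbits that decay to zero. Every superstable cycle appears exactly once and in the correct order. A single power of the training error bounds the displacement of all these cycles, the displacement of the onset of chaos, and the distance of every simulated orbit from a true one. An explicit network trained by least squares on noisy, unlabeled data meets the hypothesis. The main ingredient is a Lipschitz stability theorem for the logistic family under finitely smooth perturbations, uniform in the parameter.
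\end{abstract}

\maketitle

\section{Introduction}

A model learned from data is most useful when it predicts behavior that the data do not contain. For dynamical systems, this means predicting what happens beyond a bifurcation, a task that goes back at least to Ref.~\cite{Tokunaga}. Tan \cite{Tan} introduced parameterization networks for this purpose and trained one on the logistic map for $r\le3.4$. It produced a few further period doublings, an onset of chaos at $r\approx3.5685$ against the true $3.56995$, and periodic windows resembling the true ones. Related results were later obtained with reservoir computers \cite{Kim,Kong}. Most recently, Liu et al.\ \cite{Liu} trained transformers on $2\le r\le3$, with $r$ supplied as an input, and numerically verified period doublings up to period 128. On the theoretical side, Trede et al.\ \cite{Trede} identified structural obstacles to extrapolation and bounded its reliable range, while Chen and Inubushi \cite{Chen} bounded the readout errors and conjugacy residuals of extrapolated reservoirs.

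However, a simulation resolves only finitely many bifurcations, and a small one-step residual does not by itself control long-term behavior. The usual theorems on structural stability require hyperbolicity, which fails at every bifurcation. In this paper, it is proved that a sufficiently accurate parameterization network reproduces the entire route to chaos and the entire chaotic regime. The reproduction is exact up to a small shift of the parameter and a small change of the state variable, with one error bound for all parameters, periods and times.

The proof requires a result on interval maps that appears to be new. It is classical that logistic maps serve as topological models for unimodal maps with negative Schwarzian derivative \cite{Guck,MT}, but this gives no error bound. Shadowing with a shifted parameter was studied by Nusse and Yorke \cite{NY}. The straightening theory of Douady and Hubbard \cite{DH} treats perturbations that are holomorphic around the whole filled Julia set, whereas a general network is holomorphic only in a thin strip. For thin strips, the closest results are the laminations by conjugacy classes of Avila, Lyubich and de Melo \cite{ALM} and of Clark and van Strien \cite{CvS}, which exclude maps with neutral cycles. Reference~\cite{CvS} also announces, for a sequel, that entropy is monotone in analytic families close to the quadratic family. The theorem proved here needs only finitely many derivatives, and its linear bound is uniform across neutral cycles.

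\section{Results}

\subsection{Parameterization networks with controlled weights}

Write $f_r(x)=rx(1-x)$ and fix $a\in(0,1)$. As in Ref.~\cite{Tan}, the parameterization layers receive two observations, $X_1=a$ and $X_2=f_r(a)$. Their activations are held fixed and passed to the modeling layers, which also receive the current state $x$ and return the next state $N_r(x)$. Dynamics are simulated by iterating $N_r$. The value of $r$ is never supplied to the network.

A network will be said to have \emph{type} $(L,B,M)$, with $B,M\ge1$, under three conditions. Each path from an input to the output meets at most $L$ hidden neurons, all with activation $\tanh$. The absolute weights entering each hidden neuron sum to at most $B$. The output is affine in the hidden activations, and its absolute weights and bias sum to at most $M$. Widths and hidden biases are unrestricted.

The training window is any rectangle $R\subset[0,4]\times[0,1]$ of positive area in the $(r,x)$ plane. The error on this window is
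\begin{equation}
\varepsilon=\Big(\frac1{|R|}\int_R|N_r(x)-f_r(x)|^2\,dr\,dx\Big)^{1/2}.
\end{equation}
For example, $R=[0.1,0.2]\times[0,1]$ is allowed, although every orbit there decays to zero.

\subsection{Extrapolating the full bifurcation diagram}

A cycle is called superstable if it contains the critical point.

\begin{theorem}\label{main}
There are $\alpha\in(0,1)$ and $\eta_0,C>0$, depending only on $L$, $B$ and $R$, with the following property. Suppose that a network of type $(L,B,M)$ satisfies
\begin{equation}
\eta:=M^{1-\alpha}\varepsilon^{\alpha}\le\eta_0 .
\end{equation}
Then there is a crisis value $r_c$, with $|r_c-4|\le C\eta$, such that $N_r$ is a unimodal self-map of an interval $I_r$ for $7/4\le r\le r_c$. On this range the following hold.

(a) For every $r$ there are $r'\le4$ and an increasing homeomorphism $h:I_r\to[0,1]$ with
\begin{equation}
h\circ N_r=f_{r'}\circ h,\qquad |r'-r|\le C\eta,\qquad \sup_{x\in I_r}|h(x)-x|\le C\eta .
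\end{equation}
Conversely, such $r$ and $h$ exist for every $r'\in[2,4]$. In particular,
\begin{equation}\label{shadow}
|N_r^n(x)-f_{r'}^n(h(x))|\le C\eta\qquad\text{for all }x\in I_r\text{ and all }n\ge0 .
\end{equation}

(b) The superstable parameters of the network correspond one-to-one with those of the logistic family. The correspondence preserves order, period and itinerary, and moves each parameter by at most $C\eta$.

(c) The topological entropy of $N_r$ is nondecreasing in $r$. It becomes positive within $C\eta$ of the logistic value $r_\infty\approx3.56995$.

(d) Periodic orbits that correspond under $h$ have Lyapunov exponents equal up to a factor in $[e^{-C\eta},e^{C\eta}]$. The same is true of corresponding ergodic measures of positive entropy.
\end{theorem}

Thus no periodic window is missing or repeated, however narrow it is compared with $\eta$. Equation~(\ref{shadow}) is a precise form of the long-term integrity for which the architecture was designed. The dynamical content of Theorem~\ref{main} does not depend on neural networks. Let $\Omega=[3/2,9/2]\times[-1,2]$.

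\begin{theorem}\label{stab}
There are absolute constants $\delta_0,C>0$ such that, if $F(r,x)=F_r(x)$ satisfies $\delta:=\|F-f\|_{C^{28}(\Omega)}\le\delta_0$, then all conclusions of Theorem~\ref{main} hold for $F_r$, with $\delta$ in place of $\eta$.
\end{theorem}

The shifted families $F_r=f_{r+s}$ show that the linear dependence on $\delta$ is optimal and that $r'=r$ cannot be required. The number 28 has not been optimized.

\subsection{Reaching the required accuracy}

Theorem~\ref{main} applies however the weights were found. The next result shows that training can meet its hypothesis. A sample consists of the probe $(a,f_r(a))$ and one transition $(x,y)$ recorded at the same unknown $r$. Here $(r,x)$ is uniform on $R$, and the noise $y-f_r(x)$ is bounded by 1 and has conditional mean zero.

\begin{proposition}\label{train}
For large $n$ there is an explicit network with $O(\log^2n)$ neurons, $L=B=2$ and $M=O(\log^4n)$ with the following property. If its output weights are fitted to $n$ independent samples by least squares, subject to the bound $M$, then
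\[
\eta\le C(\log n)^5\,n^{-\alpha/4}
\]
with probability at least $1-1/n$. The constants depend only on $a$ and $R$.
\end{proposition}

In Ref.~\cite{Tan}, the probe and the transitions come from one series of five points. Such data do not determine the map, because $f_r(x)+\prod_{j=0}^3(x-f_r^j(a))$ fits them exactly. Longer series remove this ambiguity. Put $w_0=(\pi/4)(2B)^{-L}$.

\begin{proposition}\label{single}
Let $0<r_1<r_2<1$ and $T\ge1$. Suppose that a network of type $(L,B,M)$ has one-step error at most $\varepsilon_1$ at the points $f_r^j(a)$, for all $0\le j\le T$ and $r\in[r_1,r_2]$. Then on $R=[r_1,r_2]\times[0,w_0/8]$,
\[
\varepsilon\le C\big(e^{CT^2}\varepsilon_1+7^{-T}M\big),
\]
where $C$ depends only on $a,r_1,r_2,L,B$.
\end{proposition}

\section{Discussion}

Tan attributed the success of his network to the fact that it only has to extrapolate from one quadratic return map to another. The results above supply the two steps needed to complete this explanation. Bounded weights make the network analytic in a fixed strip, so accuracy spreads from the training window to all return maps (Lemma~\ref{cont}). Accuracy of the return maps and their derivatives then fixes the long-term dynamics (Theorem~\ref{stab}). The first step is standard analytic continuation, for which a power-law loss is typical \cite{DT,Tref}. The second step costs only a constant factor, despite sensitive dependence on initial conditions and on parameters.

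The results have limits. The constants have not been evaluated, and $\alpha$ may be very small for deep networks, so the particular networks trained in Refs.~\cite{Tan,Liu} are not certified. No numerical experiments were performed, and nothing is proved about gradient descent on the hidden weights. The probe is assumed to be free of noise. Since $h$ need not preserve sets of zero length, part (d) does not compare the exponents of Lebesgue-typical chaotic orbits. The bifurcation at $r=1$ is excluded because it is not stable under perturbation. Extension to families far from the logistic one, or to higher dimensions, is left open.

\section{Methods}

The value of $C$ may change from line to line. In Secs.~\ref{sec:nf}--\ref{sec:lyap}, which prove Theorem~\ref{stab}, all constants are absolute. Integrals over planar sets are with respect to area.

\subsection{Estimating the extrapolation error}

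Theorem~\ref{main} follows from Theorem~\ref{stab} and the next lemma.

\begin{lemma}\label{cont}
There are $\alpha\in(0,1)$ and $C$, depending only on $L,B,R$, such that $\|N-f\|_{C^{28}(\Omega)}\le CM^{1-\alpha}\varepsilon^\alpha$.
\end{lemma}

\begin{proof}
For $|\im z|\le\pi/4$ one has $|\tanh z|\le1$, hence $|\tanh'z|\le2$ and $|\im\tanh z|\le2|\im z|$. Each layer therefore multiplies imaginary parts by at most $2B$. It follows that $N-f$ is holomorphic and bounded by $CM$ on $\Sigma\times\Sigma$, where $\Sigma=\{|\re z|<6,\ |\im z|<w_0\}$.

Let $s=\max_R|N-f|$. The Lipschitz constant of $N-f$ on $R$ is at most $CM$, so $|N-f|\ge s/2$ on a subset of $R$ of area at least $(s/M)^2/C$. Hence $s\le C(M\varepsilon)^{1/2}$.

Let $\Sigma'=\{|\re z|\le5,\ |\im z|\le w_0/2\}$. For each side $J$ of $R$, the two-constants theorem \cite{Ransford} gives $\theta_J\in(0,1)$ such that every bounded holomorphic $v$ on $\Sigma$ satisfies
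\[
\sup_{\Sigma'}|v|\le(\sup_J|v|)^{\theta_J}(\sup_\Sigma|v|)^{1-\theta_J}.
\]
Apply this in $r$ and then in $x$. The result is $|N-f|\le CM(\varepsilon/M)^\alpha$ on $\Sigma'\times\Sigma'$, where $\alpha$ is half the product of the two exponents. Cauchy's estimates give the derivatives.
\end{proof}

\subsection{Normal form and complex extension}\label{sec:nf}

Let $x_*(r)=1/2+O(\delta)$ be the critical point of $F_r$, and let $v_*=F_r(x_*)$. Taylor's formula gives $F_r=v_*-\psi_r^2/r$, where
\[
\psi_r(x)=(x_*-x)\Big(-r\int_0^1(1-t)F_r''(x_*+t(x-x_*))\,dt\Big)^{1/2}.
\]
The difference $\psi_r(x)-r(1/2-x)$ is $O(\delta)$ in $C^{26}(\Omega)$. Multiply this difference by a fixed cutoff that equals 1 on $[-1/2,3/2]$ and is supported in $(-1,2)$. Then $\psi_r$ becomes a diffeomorphism of $\mathbb R$, and $v_*-\psi_r^2/r$ still equals $F_r$ on $[-1/2,3/2]$. Conjugating by $\psi_r$ gives the map $x\mapsto\psi_r(v_*-x^2/r)$, which has the form
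\begin{equation}\label{nf}
g(x)=\phi(x^2),\qquad\phi(s)=s+c+u(s),\qquad -3\le c\le\tfrac14,\qquad\operatorname{supp}u\subset[-10,10].
\end{equation}
The logistic family has $u=0$ and $c=c_0(r)=r/2-r^2/4$. For $F$, both $c-c_0$ and $u$ are $O(\delta)$ in $C^{26}$, jointly in $(r,s)$.

Until Sec.~\ref{sec:conj}, $g$ is any map of the form (\ref{nf}) for which $\gamma=\|u\|_{C^{26}}$ is below a small absolute constant. It is extended to the plane in an almost holomorphic way, a device also used in Ref.~\cite{GSS}. Fix a smooth even cutoff $\chi$, equal to 1 on $[-25,25]$ and supported in $[-26,26]$, and put
\[
\Phi(z)=z+c+\chi(y)\sum_{j=0}^{22}u^{(j)}(x)\frac{(iy)^j}{j!},\qquad G(z)=\Phi(z^2),\qquad z=x+iy .
\]
The function $\Phi(z)-z-c$ has compact support and is $O(\gamma)$ in $C^4$. Hence $\Phi$ is a diffeomorphism of $\mathbb C$ that extends $\phi$, commutes with complex conjugation, and satisfies $\im\Phi=y(1+O(\gamma))$. Let $D=\{|z|<20\}$. Since $|\Phi(z)-z|\le4$,
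\begin{equation}\label{escape}
\Phi^{-1}(D)\subset\{|z|<24\},\qquad G^{-1}(D)\subset\{|z|<5\}\subset D .
\end{equation}

\subsection{Counting the visits of complex orbits}

Let $\Pi=\{|\re z|\le18,\ 0<|\im z|\le1\}$. The next lemma adapts to $G$ the classical area argument for the convergence of Poincar\'e series.

\begin{lemma}\label{visits}
Let $z_0\in\Pi$, let $y_0=|\im z_0|$, and let $U$ be the disc of radius $y_0/2$ about $z_0$. Then the number of visits $\nu(z)=\#\{n\ge0:G^n(z)\in U\}$ satisfies $\int\nu\le C|U|y_0^{-9}$.
\end{lemma}

\begin{proof}
Give the upper and lower half-planes the hyperbolic metric $|dz|/|\im z|$. On either half-plane, $G$ has two inverse branches $\pm\sqrt{\Phi^{-1}}$, each with values in a half-plane. We first estimate one such branch.

The function $\im\Phi/y$ is even in $y$, is $1+O(\gamma)$ in $C^3$, and equals $\phi'(x)$ at $y=0$. It is therefore $\phi'(x)+O(\gamma y^2)$. Also $\partial\Phi=\phi'(x)+i\phi''(x)y+O(\gamma y^2)$ and $\bar\partial\Phi=O(\gamma y^2)$. Both hyperbolic singular values of $D\Phi$ are thus $1+O(\gamma y^2)$. The logarithm of the hyperbolic Jacobian of $\Phi$ is even in $y$, vanishes at $y=0$, and is $O(\gamma)$ in $C^3$. Outside a fixed bounded set, $\Phi$ is an isometry. The hyperbolic gradient of this logarithm is therefore $O(\gamma y^2)$.

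At $\zeta=x+iy=|\zeta|e^{i\theta}$, with $0<|\theta|<\pi$, put $d=\sin^2(\theta/2)$. The square root has hyperbolic derivative $\cos(\theta/2)=\sqrt{1-d}$. The logarithm of its hyperbolic Jacobian has hyperbolic gradient of size $\tan(\theta/2)\sin\theta=2d$. Since $d\ge y^2/(4|\zeta|^2)$, the errors due to $\Phi$ at $\zeta$ are $O(\gamma d)$.

For one inverse branch of $G$ at $\Phi(\zeta)$, let $\Lambda$ be the norm of the derivative and $\Gamma$ the size of the gradient of the log-Jacobian, all in the hyperbolic metric. For small $\gamma$,
\[
\Lambda\le1-(\tfrac12-C\gamma)d\le1,\qquad\Gamma\le(2+C\gamma)d\le5(1-\Lambda).
\]
For an inverse branch $H$ of $G^n$, the corresponding gradient is at most
\[
\sum_{j=1}^n\Gamma_j\Lambda_1\cdots\Lambda_{j-1}\le5\sum_{j=1}^n(1-\Lambda_j)\Lambda_1\cdots\Lambda_{j-1}\le5 .
\]
The Euclidean Jacobian $\Jac H$ is the hyperbolic one times $(\im H/\im z)^2$. Both $H$ and $\log|\im z|$ are 1-Lipschitz in the hyperbolic metric, so $\log\Jac H$ is 9-Lipschitz.

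Let $W$ be the unit disc about $\pm18i$, in the half-plane of $U$. Points of $U$ and $W$ are at hyperbolic distance at most $\log(C/y_0)$. Hence $|H(U)|\le C|U|y_0^{-9}|H(W)|$. By (\ref{escape}), an orbit that visits $W$ leaves $D$ at the next step and never returns. The sets $H(W)$, over all branches and all $n\ge0$, are therefore disjoint subsets of $D$. Thus $\int\nu=\sum_H|H(U)|\le C|U|y_0^{-9}$.
\end{proof}

\subsection{Solving the linearized conjugacy equation}

Equation~(\ref{lin}) below is the usual equation for infinitesimal conjugacies \cite{ALM,BS}. Its dual is treated by pushing forward quadratic differentials, as in Tsujii's proof of monotonicity \cite{Tsujii} (see also Ref.~\cite{LSvS}). The additional idea is a test function built from $\nu$, which makes the estimate uniform and absorbs the failure of holomorphy. Put $\omega(d)=d\log(200/d)$, which is increasing on $[0,40]$.

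\begin{lemma}\label{key}
For every real $v\in C^{21}[0,16]$ there are $\tau\in\mathbb R$ and $\xi:[-20,20]\to\mathbb R$ such that
\begin{equation}\label{lin}
v(x^2)=\tau+\xi(g(x))-g'(x)\xi(x)\qquad(|x|\le4).
\end{equation}
They satisfy $|\tau|+\sup|\xi|\le C\|v\|_{C^{21}}$ and $|\xi(x)-\xi(x')|\le C\|v\|_{C^{21}}\,\omega(|x-x'|)$.
\end{lemma}

\begin{proof}
Take finitely many points $x_j\in[-4,4]$ and real numbers $m_j$. Write $s_j=x_j^2$ and define
\begin{gather*}
q(z)=\sum_j\frac{m_j}{z-g(x_j)},\qquad q_1(z)=\sum_j\frac{m_jg'(x_j)}{z-x_j},\\
S=\sup_{\|v\|_{C^{21}}\le1}\Big|\sum_jm_jv(s_j)\Big|<\infty,\qquad E=\int_D|q-q_1|+\Big|\sum_jm_j\Big|+\gamma S .
\end{gather*}
The first three steps show that $S\le CE$.

\emph{Step 1.} We claim that every measurable $b$ with $0\le b\le2$ that vanishes outside $D$ satisfies
\begin{equation}\label{almost}
\int b\,|q|\le\int(b\circ G)\,|q|+CE .
\end{equation}
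Let $w=x+iy$ with $|w|<24$ and $y\ne0$. Let $P$ be the Taylor polynomial of $\phi$ at $x$ of degree 22, and let $A=A(w)=P'(w)=1+O(\gamma)$. Then $\Phi(w)=P(w)$ and $\Jac\Phi(w)=|A|^2+O(\gamma|y|^{22})$. The definition of $S$, applied to the real and imaginary parts of $1/(\Phi(w)-\phi(s))$, gives $|q(\Phi(w))|\le CS|y|^{-22}$. A change of variables therefore yields
\begin{equation}\label{change}
\int b\,|q|\le\int(b\circ\Phi)\,|A^2\,q\circ\Phi|+C\gamma S .
\end{equation}
Define functions $e_1,e_2$ of $s\in[0,16]$ by
\[
\Phi(w)-\phi(s)=(w-s)\big(A+(w-s)e_1\big),\qquad\phi'(s)=A+(w-s)e_2 .
\]
Up to polynomials in $s$ with coefficients $O(\gamma)$, they equal $-(\phi-P)/(w-s)^2$ and $(\phi-P)'/(w-s)$. We have $|(\phi-P)^{(j)}(s)|\le C\gamma|s-x|^{23-j}$ for $j\le23$, and $|w-s|\ge|s-x|$. So $e_1$ and $e_2$ are $O(\gamma)$ in $C^{21}$, uniformly in $w$. The same is then true of
\[
\frac{A^2}{\Phi(w)-\phi(s)}-\frac{\phi'(s)}{w-s}=-\frac{A(e_1+e_2)+(w-s)e_1e_2}{A+(w-s)e_1}.
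\]
Consequently
\[
A^2q(\Phi(w))=\sum_j\frac{m_j\phi'(s_j)}{w-s_j}+O(\gamma S).
\]
On the other hand, $g'(x_j)=2x_j\phi'(s_j)$ gives, for $z^2=w$,
\[
\frac{q_1(z)+q_1(-z)}{4z^2}=\sum_jm_j\phi'(s_j)\Big(\frac1{w-s_j}-\frac1w\Big).
\]
Since $\phi'=1+u'$, we have $|\sum_jm_j\phi'(s_j)|\le CE$. The left sides of the last two displays thus differ by at most $CE(1+1/|w|)$, whose integral over $|w|<24$ is at most $CE$. Substituting $w=z^2$ in (\ref{change}) and using the triangle inequality gives $\int b|q|\le\int(b\circ G)|q_1|+CE$. By (\ref{escape}), $b\circ G$ vanishes outside $D$. Replacing $q_1$ by $q$ therefore costs at most $2E$, and (\ref{almost}) follows.

\emph{Step 2.} Take $z_0$, $U$ and $\nu$ as in Lemma~\ref{visits}, and choose
\[
b(z)=\sum_{1\le k\le\nu(z)}k^{-2}.
\]
This function is admissible in (\ref{almost}). The count $\nu$ is finite almost everywhere and satisfies $\nu=\nu\circ G+1_U$. So $b-b\circ G$ equals $\nu^{-2}$ on $U$ and vanishes elsewhere. Hence $\int_U|q|\nu^{-2}\le CE$. The poles of $q$ are real, so $|q|^{1/3}$ is subharmonic on $U$. H\"older's inequality and Lemma~\ref{visits} give
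\begin{equation}\label{point}
|q(z_0)|\le\Big(\frac1{|U|}\int_U|q|^{1/3}\Big)^3\le\frac1{|U|^3}\Big(\int_U\frac{|q|}{\nu^2}\Big)\Big(\int_U\nu\Big)^2\le CEy_0^{-20}.
\end{equation}

\emph{Step 3.} Let $\|v\|_{C^{21}}\le1$. Extend $v\circ\phi^{-1}$ from $\phi([0,16])\subset(-4,17)$ to a function $\tilde v$ supported in $[-18,18]$, with $\|\tilde v\|_{C^{21}}\le C$. Put
\[
V(x+iy)=\chi(26y)\sum_{j=0}^{20}\tilde v^{(j)}(x)\frac{(iy)^j}{j!}.
\]
Then $V$ is $C^1$, is supported in $\overline\Pi$, and satisfies $|\bar\partial V|\le C|y|^{20}$. The Cauchy--Pompeiu formula and (\ref{point}) give
\[
\Big|\sum_jm_jv(s_j)\Big|=\Big|\sum_jm_jV(g(x_j))\Big|=\frac1\pi\Big|\int_\Pi q\,\bar\partial V\Big|\le CE .
\]
Thus $S\le CE$. For small $\gamma$, the term $\gamma S$ is absorbed on the left, leaving
\begin{equation}\label{dual}
S\le C\Big(\int_D|q-q_1|+\Big|\sum_jm_j\Big|\Big).
\end{equation}

\emph{Step 4.} Fix $v$. By (\ref{dual}), the rule $(q-q_1,\sum m_j)\mapsto\sum m_jv(s_j)$ is a well-defined real linear functional on a subspace of $L^1(D;\mathbb C)\oplus\mathbb R$, of norm at most $C\|v\|_{C^{21}}$. By the Hahn--Banach theorem it has the form
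\[
\re\int_D\sigma\,(q-q_1)+\tau\sum_jm_j,\qquad\|\sigma\|_\infty+|\tau|\le C\|v\|_{C^{21}}.
\]
Put $\xi(x)=\re\int_D\sigma(z)/(z-x)$. A single point with $m_1=1$ gives (\ref{lin}). The bounds on $\xi$ follow from $\int_D|z-x|^{-1}\le C$ and $\int_D|z-x|^{-1}|z-x'|^{-1}\le C\log(200/|x-x'|)$.
\end{proof}

\subsection{Construction of the conjugacy}\label{sec:conj}

Let $g_{t,r}(x)=\phi_{t,r}(x^2)$ interpolate linearly between the normal forms of $f_r$ at $t=0$ and $F_r$ at $t=1$. All these maps have the form (\ref{nf}) with $\gamma=O(\delta)$. Apply Lemma~\ref{key} to $\partial_t\phi$ and to $\partial_r\phi-c_0'(r)$, both of which are $O(\delta)$ in $C^{21}$. On $[-4,4]$ this gives
\begin{equation}\label{two}
\partial_tg=\tau_1+\xi_1\circ g-g'\xi_1,\qquad\partial_rg=\tau_2+\xi_2\circ g-g'\xi_2,
\end{equation}
with $\tau_1=O(\delta)$ and $\tau_2=c_0'(r)+O(\delta)$. Note that $c_0'\le-1/4$. Setting $\rho=-\tau_1/\tau_2$ and $\xi=\xi_1+\rho\xi_2$, we obtain at each $(t,r)$
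\begin{equation}\label{flow}
\partial_tg+\rho\,\partial_rg+g'\xi=\xi\circ g,\qquad|\rho|,|\xi|\le\kappa,\qquad|\xi(x)-\xi(x')|\le\kappa\,\omega(|x-x'|),
\end{equation}
where $\kappa=C\delta<1/4$.

Equation~(\ref{flow}) is integrated by Euler's method, which requires no continuity of $(\rho,\xi)$ in $(t,r)$. Fix $r_0\in[7/4,17/4]$ and a number of steps $n$, and let $h_0$ be the identity on $[-17,17]$. Write $g_j,\rho_j,\xi_j$ for the objects at $(j/n,r_j)$, and set
\[
r_{j+1}=r_j+\rho_j/n,\qquad h_{j+1}=h_j+(\xi_j\circ h_j)/n .
\]
Then $|r_j-r_0|\le\kappa$ and $|h_j(x)-x|\le\kappa$. For $|y|\le4$, Taylor's formula and (\ref{flow}) give
\[
g_{j+1}\big(y+\xi_j(y)/n\big)=g_j(y)+\xi_j(g_j(y))/n+O(n^{-2}).
\]
The defect $\Delta_j=\sup_{|x|\le3}|g_j(h_j(x))-h_j(g_0(x))|$ therefore obeys
\[
\Delta_{j+1}\le\Delta_j+\frac\kappa n\,\omega(\Delta_j)+\frac C{n^2}\le\Big(1+\frac{\kappa\log n}n\Big)\Delta_j+\frac C{n^2},
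\]
where $\omega(d)\le d\log n+200/n$ was used. Since $\Delta_0=0$, it follows that $\Delta_n\le Cn^{\kappa-1}\to0$.

For $x<x'$, the differences $d_j=h_j(x')-h_j(x)$ satisfy $|d_{j+1}-d_j|\le\kappa\,\omega(|d_j|)/n$. Their linear interpolants in $t=j/n$ are uniformly Lipschitz, and every limit as $n\to\infty$ satisfies $|\dot d|\le\kappa\,\omega(|d|)$. Along such a limit, $\log(200/d)$ changes by a factor between $e^{-\kappa}$ and $e^\kappa$, so $d$ stays positive. Choose a subsequence along which $r_n$ converges, to $r_*$ say, and $h_n$ converges at every rational point. The bound on $d$ forces convergence at every point, and the limit $h$ satisfies
\begin{equation}\label{holder}
\Big(\frac{x'-x}{200}\Big)^{e^{\kappa}}\le\frac{h(x')-h(x)}{200}\le\Big(\frac{x'-x}{200}\Big)^{e^{-\kappa}}.
\end{equation}
Thus $h$ is an increasing homeomorphism onto its image, within $\kappa$ of the identity, and $g_{1,r_*}\circ h=h\circ g_{0,r_0}$ on $[-3,3]$. The same construction runs from $t=1$ to $t=0$.

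Each $g_{t,r}$ has a unique fixed point $\beta$ near $r/2$, since the unperturbed multiplier is $r\ge3/2$. Being close to the identity, $h$ matches these fixed points and their other preimages $-\beta$. It therefore matches the intervals $[-\beta,\beta]$. Such an interval is invariant exactly when $g(0)+\beta\ge0$. At $t=1$, this quantity is $r-r^2/4+O(\delta)$ in $C^1$, so it has a single zero $r_c=4+O(\delta)$ and is positive below it. Put $I_r=\psi_r^{-1}([-\beta,\beta])$ and return to the original coordinates. This proves (a). By (\ref{holder}), both $h$ and $h^{-1}$ are H\"older continuous with exponent $e^{-\kappa}$.

\subsection{Ordering of the bifurcations}

Let $Z_n$ be the set of $(t,r)$ at which $0$ has least period $n$ under $g_{t,r}$. For $r\le1.9$ the map is positive, and for $r\ge4.1$ the critical orbit leaves $[-\beta,\beta]$ permanently. So $Z_n$ lies in $1.9<r<4.1$. It is also closed. Indeed, suppose a limit point had least period $k<n$. For nearby parameters, $g^k$ would contract a fixed neighborhood of $0$ into itself, which excludes least period $n$.

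At a point of $Z_n$, put $x_j=g^j(0)\in[-\beta,\beta]$ and
\[
\ell(p)=\sum_{j=0}^{n-1}\frac{p(x_j)}{(g^j)'(x_1)}.
\]
The derivative of $g^n(0)$ under a variation $p$ of $g$ is $(g^{n-1})'(x_1)\,\ell(p)$, and the first factor is nonzero. Comparing (\ref{lin}) at $x$ and $-x$ shows that $\xi$ is odd on $[-4,4]$, so $\xi(0)=0$. The sum $\ell(\xi\circ g-g'\xi)$ telescopes to $\xi(0)/(g^{n-1})'(x_1)=0$. Hence $\ell(v(x^2))=\tau\,\ell(1)$ for every $v$ in Lemma~\ref{key}. Choosing $v(0)=1$ and $v(x_j^2)=0$ for $0<j<n$ shows that $\ell(1)\ne0$. By (\ref{two}),
\[
\ell(\partial_rg)=\tau_2\,\ell(1)\ne0,\qquad\ell(\partial_tg)=\tau_1\,\ell(1).
\]
By the implicit function theorem, $Z_n$ is locally a graph over $t$ with slope $-\tau_1/\tau_2=O(\delta)$. Being compact, it is a finite union of disjoint graphs over $[0,1]$. Graphs with different $n$ are also disjoint, and the signs of the $x_j$ are constant along each graph. Following the graphs from $t=0$ to $t=1$ proves (b).

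For (c), three known facts are used \cite{MT,Tsujii}. The kneading sequence, which records the signs of $x_1,x_2,\dots$, is nondecreasing along the logistic family. The entropy of a unimodal map is a nondecreasing function of its kneading sequence. Entropy is continuous in $C^1$ families of unimodal maps.

The first $n$ signs are constant on each region between consecutive graphs of $Z_1,\dots,Z_n$. They therefore occur in the same order at $t=1$ as at $t=0$. As $n$ is arbitrary, the kneading sequence and the entropy of $F_r$ are nondecreasing outside the countable set of superstable parameters. Continuity extends the monotonicity of entropy to all $r$. The bound on the onset of chaos follows from (a), because conjugacy preserves entropy.

\subsection{Comparison of the Lyapunov exponents}\label{sec:lyap}

Suppose a cycle has a finite negative exponent. Take an orbit that converges to it without landing on it. The exponent is the limit of $n^{-1}$ times the logarithm of the distance to the cycle, and the same formula holds for the image orbit. The H\"older bounds on $h$ and $h^{-1}$ place the ratio of the two exponents in $[e^{-\kappa},e^\kappa]$. For a positive exponent, a backward orbit is used instead. The argument is symmetric in the two maps, and superstable cycles correspond because $h$ preserves the turning point. Zero exponents therefore correspond as well.

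An ergodic measure of positive entropy has a positive exponent by Ruelle's inequality \cite{Ruelle}. For a piecewise monotone map whose derivative has bounded variation, an ergodic measure with positive exponent has Hausdorff dimension equal to its entropy divided by its exponent \cite{HR}. The conjugacy preserves entropy and changes dimension by a factor in $[e^{-\kappa},e^\kappa]$. This proves (d) and completes the proof of Theorem~\ref{stab}.

\subsection{Network construction and training}

\begin{proof}[Proof of Proposition~\ref{train}]
For $j=1,2,3$, let
\[
p_j(z)=\int_{\mathbb R}t^{j-1}\big[\tanh(z-t)+\tanh t\big]\,dt .
\]
Differentiating in $z$ gives $p_1=2z$, $p_2=z^2$ and $p_3=2z^3/3+\pi^2z/6$. For a large integer $k$, let $\tilde p_j$ be the sum with step $1/k$ over the nodes $t_i=i/k$, $|i|\le k^2$. The integrand is holomorphic for $|\im t|\le\pi/4$ and is $O(|t|^2e^{-2|t|})$ at infinity there. Hence $\tilde p_j-p_j=O(e^{-k})$ on $[-2,2]$, by the standard trapezoidal estimate \cite{TW}. The absolute coefficients of $\tilde p_j$, including its constant term, sum to $O(k^j)$.

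Take the parameterization neurons $\tanh(X_2-t_i)$. The quantity
\[
\zeta=\frac{\tilde p_1(X_2)}{3k}=\frac{2X_2}{3k}+O(e^{-k})
\]
is affine in their outputs, with absolute weights summing to at most 1. Take the modeling neurons $\tanh(\zeta-t_i)$ and $\tanh(\zeta\pm x-t_i)$, so that $L=B=2$. On $[0,4]\times[0,1]$,
\[
f_r(x)=\frac{3k}{2a(1-a)}\Big[\frac{(\zeta+x)^2-(\zeta-x)^2}4-\frac{(\zeta+x)^3+(\zeta-x)^3-2\zeta^3}6\Big]+O(ke^{-k}).
\]
Express the squares and cubes through the $p_j$, and replace each $p_j$ by $\tilde p_j$. This gives a network with $O(k^2)$ neurons, $M=Ck^4$ and uniform error $O(ke^{-k})$.

Now take $k=\lceil\log n\rceil$. The empirical squared loss is a quadratic polynomial in the output weights, and its $O(k^4)$ coefficients are averages of bounded independent variables. By Hoeffding's inequality and a union bound, all of them are within $C\sqrt{\log n/n}$ of their means with probability at least $1-1/n$. The empirical and expected losses then differ by at most $CM^2\sqrt{\log n/n}$ for all admissible weights. The expected loss is $\varepsilon^2$ plus a constant. Comparing the minimizer with the network above gives $\varepsilon^2\le CM^2\sqrt{\log n/n}$. Therefore $\eta=M(\varepsilon/M)^\alpha\le C(\log n)^5n^{-\alpha/4}$.
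\end{proof}

\begin{proof}[Proof of Proposition~\ref{single}]
The points $x_j=f_r^j(a)$ satisfy $r_1(1-a)\le x_{j+1}/x_j\le r_2$. After a bounded number are discarded, those with $j\le T$ lie in $[0,w_0/8]$ and are at least $e^{-CT}$ apart. Interpolate $N_r-f_r$ at these points. By Lagrange's formula, the interpolant is at most $Ce^{CT^2}\varepsilon_1$ on $[0,w_0/8]$. As in Lemma~\ref{cont}, $N_r-f_r$ is holomorphic and bounded by $CM$ on $|z|\le w_0$. In Hermite's remainder formula on the circle $|z|=w_0$, each node contributes a factor $|x-x_j|/|z-x_j|\le1/7$. The remainder is thus at most $C7^{-T}M$.
\end{proof}

For the explicit network above with $k=T^3$, the resulting bound on $\eta$ tends to zero exponentially in $T$.

\begin{thebibliography}{99}
\bibitem{Tokunaga} R. Tokunaga, S. Kajiwara, and T. Matsumoto, Physica D \textbf{79}, 348 (1994).
\bibitem{Tan} J. P. L. Tan, \emph{Simulating extrapolated dynamics with parameterization networks}, arXiv:1902.03440.
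\bibitem{Kim} J. Z. Kim, Z. Lu, E. Nozari, G. J. Pappas, and D. S. Bassett, Nat. Mach. Intell. \textbf{3}, 316 (2021).
\bibitem{Kong} L.-W. Kong, H.-W. Fan, C. Grebogi, and Y.-C. Lai, Phys. Rev. Research \textbf{3}, 013090 (2021).
\bibitem{Liu} Y. Liu et al., \emph{Learning chaos without seeing chaos: extrapolation of global dynamics in autoregressive transformers}, arXiv:2609.38814.
\bibitem{Trede} G. Trede, C. R. Doll, E. Weber, and D. Durstewitz, \emph{Topological out-of-domain generalization in dynamical systems reconstruction}, arXiv:2606.22969.
\bibitem{Chen} L. Chen and M. Inubushi, \emph{Extrapolating learned dynamics across bifurcations based on generalized synchronization}, arXiv:2610.34471.
\bibitem{Guck} J. Guckenheimer, Commun. Math. Phys. \textbf{70}, 133 (1979).
\bibitem{MT} J. Milnor and W. Thurston, in \emph{Dynamical Systems}, Lecture Notes in Mathematics Vol.~1342 (Springer, 1988), p.~465.
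\bibitem{NY} H. E. Nusse and J. A. Yorke, Commun. Math. Phys. \textbf{114}, 363 (1988).
\bibitem{DH} A. Douady and J. H. Hubbard, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{18}, 287 (1985).
\bibitem{ALM} A. Avila, M. Lyubich, and W. de Melo, Invent. Math. \textbf{154}, 451 (2003).
\bibitem{CvS} T. Clark and S. van Strien, \emph{Conjugacy classes of real analytic one-dimensional maps are analytic connected manifolds}, arXiv:2304.00883.
\bibitem{DT} L. Demanet and A. Townsend, Found. Comput. Math. \textbf{19}, 297 (2019).
\bibitem{Tref} L. N. Trefethen, BIT Numer. Math. \textbf{60}, 901 (2020).
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{GSS} J. Graczyk, D. Sands, and G. \'Swi\c{a}tek, Ann. Math. \textbf{161}, 613 (2005).
\bibitem{BS} V. Baladi and D. Smania, \emph{Smooth deformations of piecewise expanding unimodal maps}, arXiv:0710.1845.
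\bibitem{Tsujii} M. Tsujii, Ergodic Theory Dynam. Systems \textbf{20}, 925 (2000).
\bibitem{LSvS} G. Levin, W. Shen, and S. van Strien, Nonlinearity \textbf{33}, 3970 (2020).
\bibitem{Ruelle} D. Ruelle, Bol. Soc. Brasil. Mat. \textbf{9}, 83 (1978).
\bibitem{HR} F. Hofbauer and P. Raith, Canad. Math. Bull. \textbf{35}, 84 (1992).
\bibitem{TW} L. N. Trefethen and J. A. C. Weideman, SIAM Rev. \textbf{56}, 385 (2014).
\end{thebibliography}

\end{document}
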